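# Sharp inequalities and pinching for the Hausdorff content of submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extrinsic radius of a closed $n$-dimensional submanifold of Euclidean space is at least $1/\|H\|_2$. We show that the enclosing ball can be replaced by any family of balls, with no loss in the constant: if balls of radii $r_i$ cover the submanifold, then $\sum r_i^n\ge\|H\|_2^{-n}$. This holds in every codimension, and the extremals are the minimal submanifolds of spheres. The corresponding pinching theorem holds with constants depending only on $n$. The same method gives the optimal Hausdorff content versions of the Gehring link inequality, of the Euclidean filling radius inequality and of the waist inequality for the sphere.

## 1. Introduction

Let $M^n$, $n\ge1$, be a closed manifold smoothly immersed in $\mathbb R^N$. We write $x$ for the position vector and identify $M$ with its image when speaking of coverings or distances. The mean curvature vector $H$ is normalized so that $H=-x$ on the unit sphere. The norms $\|H\|_p$ refer to the probability measure $d\mu=dv/\mathrm{Vol}(M)$.

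**Definition 1.1.** The $n$-dimensional Hausdorff content of $A\subset\mathbb R^N$ is
$$\mathrm{HC}_n(A)=\inf\Big\{\sum_i r_i^n\ \Big|\ A\subset\bigcup_i B(c_i,r_i)\Big\},$$
the infimum being taken over finite or countable coverings by open balls.

Allowing only one ball gives $R^n$, where $R$ is the extrinsic radius. Allowing only very small balls gives at most $\mathrm{Vol}(M)/\omega_n$, where $\omega_n$ is the volume of the unit $n$-ball. Thus
$$\mathrm{HC}_n(M)\le\min\big\{R^n,\ \mathrm{Vol}(M)/\omega_n\big\}.$$
The content can be far smaller than both terms, since it ignores long thin parts and does not count nearby sheets separately.

Each of the two terms is known to be bounded below in terms of $H$. For the first, the estimate of Hasanis and Koutroufiotis [HK] has the integral form
$$R\,\|H\|_p\ge1,\qquad p\ge1.\tag{1}$$
Roth [R] studied its pinching for hypersurfaces, following the work of Colbois and Grosjean [CG] on the first eigenvalue. His constants depend on $\|H\|_\infty$ at unit volume. Aubry and Grosjean [AG] later described the almost extremal hypersurfaces in detail. For the second term, one has the Michael–Simon inequality [MS] and the sharp inequalities of Almgren [Al] and Brendle [B1, B2], recently extended in [HX, CM].

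This raises the following question. Does (1) remain true, and stable, when $R$ is replaced by $\mathrm{HC}_n(M)^{1/n}$?

Replacing volume by content has been fruitful in metric geometry. Liokumovich, Lishak, Nabutovsky and Rotman [LLNR] proved a conjecture of Guth by extending Gromov's filling inequalities [G1] to Hausdorff content; see also [N, AN]. These results hold in all Banach spaces, with constants that grow with $n$. For volume in Euclidean space, the optimal filling radius inequality is the solution of Gehring's link problem by Bombieri–Simon [BS] and Gage [Ga]. To my knowledge, no optimal inequality of these kinds was known for the content when $n\ge2$.

**Theorem 1.** *Every closed immersed submanifold $M^n$ of $\mathbb R^N$ satisfies*
$$\mathrm{HC}_n(M)\,\|H\|_2^n\ge1.$$
*Equality holds if and only if $M$ is minimally immersed in a round sphere.*

**Remark.** Let $M$ lie in a sphere of curvature $\delta>0$, and let $H_S$ be its mean curvature there. Then $|H|^2=|H_S|^2+\delta$. Hence every covering of $M$ by geodesic balls of radii $r_i\le\pi/(2\sqrt\delta)$ satisfies
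$$\sum_i\big(\delta^{-1/2}\sin(\sqrt\delta\,r_i)\big)^n\ge\big(\|H_S\|_2^2+\delta\big)^{-n/2}.$$
For one ball, this is the spherical $L^2$ estimate of [R].

The pinching theorem requires no bound on the volume, the curvature, the diameter or the codimension.

**Theorem 2.** *There are $\varepsilon_n>0$ and $C$, depending only on $n$, with the following property. Suppose that $\|H\|_2=1$ and that, for some $\varepsilon\le\varepsilon_n$,*
$$\mathrm{HC}_n(M)<1+\varepsilon.\tag{$P_\varepsilon$}$$
*Then there is a closed ball $B=\overline B(p_0,r)$ with $|r-1|\le C\varepsilon$ such that*

*i) $\mathrm{HC}_n(M\setminus B)\le C\varepsilon$ and $\mu(M\setminus B)\le C\varepsilon$;*

*ii) $\displaystyle\int_{M\cap B}\Big(|H+x-p_0|^2+\big||x-p_0|-1\big|\Big)d\mu\le C\varepsilon$;*

*iii) if $N=n+1$, every point of the sphere $S(p_0,1)$ lies within $C\varepsilon^{1/(2n)}$ of $M$.*

I do not know whether Theorem 1 holds for $1\le p<2$. It does hold up to an absolute factor.

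**Theorem 3.** *Every compact immersed submanifold $M^n$ of $\mathbb R^N$, possibly with boundary, satisfies*
$$n\,\mathrm{Vol}(M)\le17\,\mathrm{HC}_n(M)^{1/n}\Big(\mathrm{Vol}(\partial M)+n\int_M|H|\,dv\Big).$$

The last two results involve no smoothness. We denote by $V_d(A)$ the open $d$-neighborhood of $A$.

**Theorem 4.** *Let $A\subset\mathbb R^N$ be compact and let $d>\mathrm{HC}_n(A)^{1/n}$. Then $H_j(A)\to H_j(V_d(A))$ is zero for all $j\ge n$ and every coefficient field. In particular, if closed oriented submanifolds $M^n$ and $L^{N-n-1}$ have nonzero linking number, then*
$$\mathrm{HC}_n(M)\ge\mathrm{dist}(M,L)^n.$$

**Theorem 5.** *Let $F$ be a continuous map from the unit sphere $\mathbb S^m$ to a metric space of covering dimension at most $m-n$. Then some fiber satisfies $\mathrm{HC}_n(F^{-1}(y))=1$.*

**Remark.** Both constants are optimal. Indeed, $V_1(\mathbb S^n)$ retracts onto $\mathbb S^n$, and the whole sphere $\mathbb S^m$ has content at most $1$. Theorem 5 is the counterpart for content of Gromov's waist theorem [G2]. Theorems 4 and 5 do not recover the optimal constants of the corresponding volume inequalities.

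All the proofs start by replacing each ball with a Gaussian and letting the Gaussians spread at the rate of the $n$-dimensional heat kernel. This kernel is the one in Huisken's monotonicity formula [Hu]. The analytic part is inspired by the semigroup method of Bakry and Émery [BE] and by Borell's variational formulas [Bo]. The topological part uses the Morse theory of partially convex domains, as in Sha [Sh].

## 2. Preliminaries

The symbols $\nabla$ and $D^2$ denote derivatives in the variable $x\in\mathbb R^N$, and $\nabla^M$ is the gradient on $M$. For a linear subspace $P$, we write $\mathrm{tr}_P$ for the trace over $P$. If $M$ is compact with outward conormal $\eta$ and $Y$ is a Lipschitz vector field along $M$, then
$$\int_M\big(\mathrm{div}_MY+n\langle H,Y\rangle\big)dv=\int_{\partial M}\langle Y,\eta\rangle.\tag{2}$$

A *mixture* is a finite sum
$$f(x,t)=\sum_i w_i\,(v_i+t)^{-n/2}\exp\Big(-\frac{|x-c_i|^2}{2(v_i+t)}\Big),\qquad w_i,v_i>0,\quad c_i\in\mathbb R^N.$$
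It is defined for $t>-\min v_i$, and its *mass* is $m(f)=\sum w_i$. The exponent is $n/2$, whatever the value of $N$.

**Lemma 2.1.** *Let $f$ be a mixture, $b\ge0$ and $g=\log(f+b)$. For every $n$-plane $P$,*
$$\mathrm{tr}_PD^2g+|\nabla g|^2\le2\,\partial_tg.\tag{3}$$

*Proof.* Divide the terms of $f+b$ by their sum to obtain a probability on the indices, and let $\mathbb E$ be its expectation. Put $\lambda_i=1/(v_i+t)$ and $a_i=\lambda_i(x-c_i)$. For the constant term put $\lambda_0=0$ and $a_0=0$. Differentiation gives
$$\nabla g=-\mathbb Ea,\qquad D^2g=\mathrm{Cov}(a)-(\mathbb E\lambda)\,I,\qquad 2\partial_tg=\mathbb E|a|^2-n\,\mathbb E\lambda.$$
The right side of (3) minus the left side is therefore $\mathrm{tr}_{P^\perp}\mathrm{Cov}(a)\ge0$. $\square$

The *mixture of a finite family of balls* $B(c_i,r_i)$ is defined by $v_i=r_i^2/n$ and $w_i=(e/n)^{n/2}r_i^n$. We set
$$\rho_i=\frac{|x-c_i|}{r_i},\qquad\psi_i=e^{\frac n2(1-\rho_i^2)}.$$

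**Lemma 2.2.** *This mixture satisfies $f(\cdot,0)=\sum\psi_i$, which is at least $1$ on the union of the balls. Moreover $f(\cdot,t)\le\sum\rho_i^{-n}$ for all $t\ge0$.*

*Proof.* With $s=1+nt/r_i^2$, the $i$-th term equals $\big(s^{-1}e^{1-\rho_i^2/s}\big)^{n/2}$. It equals $\psi_i$ at $s=1$, and its supremum over $s>0$ is $\rho_i^{-n}$. $\square$

## 3. An entropy approach to pinching

Inequality (1) comes from inserting the gradient of $\frac12|x-p_0|^2$ in (2). The next lemma provides a substitute for this function that is adapted to a whole mixture. It is proved in Section 5.

**Lemma 3.1.** *Let $f$ be a mixture, $K\subset\mathbb R^N$ a compact set and $\epsilon>0$. There is a smooth function $U$ such that, on $K$ and for every $n$-plane $P$,*
$$\mathrm{tr}_PD^2U\ \ge\ \tfrac12|\nabla U|^2+\log\frac{f(\cdot,0)}{m(f)}+n-\epsilon.$$

**Theorem 6.** *Let $M^n$ be an immersed submanifold of $\mathbb R^N$ without boundary, and let $u\in C_c^1(M)$ satisfy $\int u^2dv=1$. Then, for every mixture $f$,*
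$$\int_Mu^2\log\frac{f(\cdot,0)}{m(f)}\,dv+n\ \le\ \int_M\Big(2|\nabla^Mu|^2+\frac{n^2}2|H|^2u^2\Big)dv.$$

*Proof.* Let $U$ be given by Lemma 3.1 on the image of the support of $u$. Apply (2) to $u^2\nabla U$. Since $\nabla^Mu$ is orthogonal to $H$,
$$\int u^2\,\mathrm{tr}_{TM}D^2U=-\int\langle2\nabla^Mu+nuH,\ u\nabla U\rangle\le\int\Big(\tfrac12u^2|\nabla U|^2+2|\nabla^Mu|^2+\tfrac{n^2}2|H|^2u^2\Big).$$
Insert the lower bound of Lemma 3.1, cancel the terms in $|\nabla U|^2$ and let $\epsilon\to0$. $\square$

**Remark.** If the centers are distributed according to $u^2dv$ and the variances tend to zero, Theorem 6 becomes Brendle's sharp logarithmic Sobolev inequality [B2], which improved an inequality of Ecker [E]. Here we need Gaussians of arbitrary and unequal sizes.

For the rest of this section, $M$ is closed and covered by balls $B(c_i,r_i)$, $1\le i\le k$, with $r_1\ge\dots\ge r_k$. We put $\ell=\log\sum\psi_i$, so that $\ell\ge0$ on $M$.

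**Lemma 3.2.** $\displaystyle\int_M\ell\,d\mu\le\log\Big(\|H\|_2^n\sum_ir_i^n\Big).$

*Proof.* Both sides are invariant under dilations, so we may assume $\|H\|_2^2=1/n$. Apply Theorem 6 with $u$ constant and $f$ the mixture of the balls. It gives
$$\int\ell\,d\mu\le\log m(f)-\frac n2=\log\Big(n^{-n/2}\sum r_i^n\Big).\qquad\square$$

To use the smallness of $\ell$, we glue the position fields $x-c_i$, giving priority to the larger balls. Set
$$\theta_i=\min(1,\psi_i^2),\qquad\pi_i=\theta_i\prod_{j<i}(1-\theta_j),\qquad Y=\sum_i\pi_i\,(x-c_i).$$
At each point of $M$ some $\theta_i$ equals $1$, so $\sum\pi_i=1$ on $M$. The following lemma is also proved in Section 5.

**Lemma 3.3.** *Almost everywhere on $M$,*
$$|\mathrm{div}_MY-n|\le40\,n\,\ell\qquad\text{and}\qquad|Y|^2\le\sum_i\pi_ir_i^2+8r_1^2\,\ell.$$

## 4. Proof of the theorems

### 4.1. Proof of Theorems 1 and 2

Since $M$ is compact, finite coverings suffice in Definition 1.1. The inequality of Theorem 1 then follows from Lemma 3.2 and $\ell\ge0$. The equality case will be deduced from Theorem 2.

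Assume $\|H\|_2=1$ and $(P_\varepsilon)$. Below, $C$ denotes constants depending only on $n$. Choose a finite covering with $\sum r_i^n<1+\varepsilon$. By Lemma 3.2, $\int\ell\,d\mu\le\varepsilon$. By (2) and Lemma 3.3, $\int\langle H,Y\rangle d\mu\le-1+40\varepsilon$. Consequently
$$0\le\int|H+Y|^2d\mu\le\int\sum_i\pi_ir_i^2\,d\mu-1+C\varepsilon.\tag{4}$$
It follows that $r_1^2\ge1-C\varepsilon$. Hence
$$|r_1-1|\le C\varepsilon,\qquad\sum_{i\ge2}r_i^n\le C\varepsilon.$$
Take $p_0=c_1$ and $B=\overline B(c_1,r_1)$. The other balls cover $M\setminus B$, which proves the first half of i).

For $\varepsilon_n$ small we have $r_i\le\frac12$ for all $i\ge2$. Thus $\sum\pi_ir_i^2\le r_1^2-(r_1^2-\frac14)(1-\theta_1)$, and (4) gives
$$\int(1-\theta_1)\,d\mu\le C\varepsilon,\qquad\int|H+Y|^2d\mu\le C\varepsilon.$$
A point of $M\setminus B$ lies in another ball, so there $\ell\ge\log(1+\psi_1)\ge\psi_1/2\ge\theta_1/2$. Therefore $1\le2\ell+(1-\theta_1)$ on $M\setminus B$, which completes i).

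On $B$ we have $Y=x-p_0$ and $0\le1-\rho_1\le1-\rho_1^2\le2\ell/n$. This proves ii).

For iii), let $N=n+1$ and $p_0=0$. Suppose that $M$ misses $B(x_0,\sigma)$, where $|x_0|=1$ and $0<\sigma\le1$. Choose a smooth function $\kappa$ on $\mathbb S^n$, radial about $x_0$ and supported in $B(x_0,\sigma/2)$, with mean value $1$ and $0\le\kappa\le C\sigma^{-n}$. Let $h$ be a radial solution of $\mathrm{div}\,\mathrm{grad}\,h=1-\kappa$ on $\mathbb S^n$. In the polar angle $\vartheta$,
$$h'(\vartheta)=(\sin\vartheta)^{1-n}\int_0^\vartheta(1-\kappa)\sin^{n-1}.$$
The integral vanishes at $\vartheta=\pi$, so $|h'|\le C\sigma^{-n}\sin\vartheta$. The equation then bounds the Hessian of $h$ by $C\sigma^{-n}$.

Put $X=\chi(|x|)\,\nabla\big(h(x/|x|)\big)$, where $\chi$ is a fixed cutoff supported in $(\frac14,4)$ and equal to $1$ on $[\frac12,2]$. Then $X\perp x$ and $|X|+|\nabla X|\le C\sigma^{-n}$. At a point of $M\cap B$ with $|x|\ge\frac12$, the following hold.

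- The trace of $\nabla X$ over $x^\perp$ is $|x|^{-2}\big(1-\kappa(x/|x|)\big)$.
- The angle between $x^\perp$ and $T_xM$ is at most $C|x^T|\le C|H+x|$, where $x^T$ is the tangential part of $x$.
- We have $\langle H,X\rangle=\langle H+x,X\rangle$.
- If $\kappa(x/|x|)\ne0$, then $\big||x|-1\big|\ge\sigma/2$.

Together they give
$$\mathrm{div}_MX+n\langle H,X\rangle\ge1-C\sigma^{-n}|H+x|-C\sigma^{-n-1}\big||x|-1\big|.$$
After enlarging $C$, this also holds where $|x|<\frac12$. On $M\setminus B$, the left side is at least $-C\sigma^{-n}(1+|H|)$. Integrating and using (2), i), ii) and the Cauchy–Schwarz inequality, we find
$$1\le C\sigma^{-n}\sqrt\varepsilon+C\sigma^{-n-1}\varepsilon.$$
Hence $\sigma\le C\varepsilon^{1/(2n)}$, which proves iii) for $\varepsilon_n$ small.

Finally, suppose that equality holds in Theorem 1, and normalize $\|H\|_2=1$. Apply Theorem 2 with $\varepsilon\to0$. The centers stay bounded, so a subsequence converges to a point $p_0$. By i) and ii), $|x-p_0|=1$ and $H=-(x-p_0)$ almost everywhere, hence everywhere. Thus $M$ is minimal in $S(p_0,1)$. Conversely, if $M$ is minimal in a sphere of radius $r$, then $|H|=1/r$ and $\mathrm{HC}_n(M)\le r^n$, so equality holds. $\square$

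### 4.2. Proof of Theorem 3

Take a finite covering of $M$, rescale so that $\sum r_i^n=1$, and let $f$ be its mixture. Put
$$T=\frac{4e^3}n,\qquad b=m(f)\,T^{-n/2}=(2e)^{-n},\qquad g=\log(f+b),\qquad X=-\int_0^T\nabla g(\cdot,t)\,dt.$$
We have $g(\cdot,0)\ge0$ on $M$ and $g(\cdot,T)\le\log(2b)$ everywhere. By (3),
$$\mathrm{div}_MX\ge2g(\cdot,0)-2g(\cdot,T)\ge2n.$$

To bound $|X|$, use the notation of the proof of Lemma 2.1, and set $q_i=\lambda_i|x-c_i|^2/2$ and $q_0=0$. For $0<t\le T$, Jensen's inequality gives
$$|\nabla g|^2\le\frac2t\,\mathbb Eq\le\frac2t\log\mathbb Ee^q\le\frac2t\log\Big(1+\Big(\frac Tt\Big)^{n/2}\Big)\le\frac nt\log\frac{4T}t.$$
By the Cauchy–Schwarz inequality,
$$|X|\le\sqrt{nT}\int_0^1\sqrt{\frac{\log(4/s)}s}\,ds\le4e^{3/2}\sqrt{2+\log4}<34.$$
Now apply (2) and take the infimum over coverings. $\square$

### 4.3. Proof of Theorems 4 and 5

We use Čech cohomology with coefficients in a field, and we may assume $n\le N$. The next lemma is proved in Section 5.

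**Lemma 4.1.** *For every mixture $f$, the set $W(f)=\{(x,t)\mid t\ge0,\ f(x,t)\ge1\}$ is compact, and $\check H^j(W(f))=0$ for $j\ge n$.*

Both theorems follow from a single statement.

**Proposition 4.2.** *Let $X$ and $Z$ be compact metric spaces with $\dim Z\le N-1-n$. Let $F:X\to Z$ and $\Phi:X\to\mathbb S^{N-1}$ be continuous. If $\mathrm{HC}_n\big(\Phi(F^{-1}(z))\big)<1$ for every $z\in Z$, then $\Phi^*$ vanishes on $\check H^{N-1}(\mathbb S^{N-1})$.*

*Proof.* We may assume that $F$ is onto. Fix $z$ and cover $\Phi(F^{-1}(z))$ by finitely many balls $B(c_i,r_i)$ meeting the sphere, with $\sum r_i^n<1$. A unit vector $\omega\in B(c_i,r_i)$ satisfies
$$\langle\omega,c_i\rangle>\tfrac12\big(1+|c_i|^2-r_i^2\big)\ge|c_i|\sqrt{1-r_i^2}.$$
It therefore lies in $B(c_i',r_i')$, where
$$c_i'=\frac{c_i}{|c_i|\sqrt{1-r_i^2}},\qquad r_i'=\frac{r_i}{\sqrt{1-r_i^2}}.$$
Note that $r_i'/|c_i'|=r_i$. By Lemma 2.2, the mixture of the new balls is at most $\sum r_i^n<1$ at the origin, for all $t\ge0$. By compactness, these balls also cover $\Phi(F^{-1}(z'))$ for all $z'$ near $z$.

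A convex combination of mixtures is a mixture. A finite partition of unity on $Z$ thus gives mixtures $f_z$, depending continuously on $z$, such that
$$f_{F(\xi)}(\Phi(\xi),0)\ge1\quad(\xi\in X),\qquad f_z(0,t)<1\quad(z\in Z,\ t\ge0).$$
The set $\mathcal W=\{(z,x,t)\mid(x,t)\in W(f_z)\}$ is compact, and $\Phi$ factors as
$$X\longrightarrow\mathcal W\longrightarrow\mathbb S^{N-1},\qquad\xi\mapsto(F(\xi),\Phi(\xi),0),\qquad(z,x,t)\mapsto x/|x|.$$

By Lemma 4.1 and proper base change, the direct images of the constant sheaf under $\mathcal W\to Z$ vanish in degrees $\ge n$. Sheaf cohomology on $Z$ vanishes in degrees above $\dim Z$. The Leray spectral sequence (see [Br]) gives $\check H^j(\mathcal W)=0$ for $j\ge n+\dim Z$, and in particular for $j=N-1$. $\square$

For Theorem 5, take $N=m+1$, $X=\mathbb S^m$, $Z=F(\mathbb S^m)$ and $\Phi=\mathrm{id}$. Since $\Phi^*\ne0$, some fiber has content at least $1$. Its content is then exactly $1$.

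For Theorem 4, we may assume $n\le j\le N-1$. Choose $d'$ with $\mathrm{HC}_n(A)^{1/n}<d'<d$, and a compact polyhedron $Q$ with $V_{d'}(A)\subset Q\subset V_d(A)$. Suppose that $\alpha\in H_j(A)$ is nonzero in $H_j(Q)$. By Alexander duality, $\alpha$ has nonzero linking number with a reduced cycle $\beta$ carried by a compact polyhedron $L\subset\mathbb R^N\setminus Q$ of dimension $N-j-1$. This means that $\Phi_*(\alpha\times\beta)\ne0$, where
$$\Phi:A\times L\to\mathbb S^{N-1},\qquad\Phi(x,z)=\frac{x-z}{|x-z|}.$$
For fixed $z\in L$, the point $\Phi(x,z)$ is the nearest-point projection of $(x-z)/d'$ onto the closed unit ball. This projection is $1$-Lipschitz on all of $\mathbb R^N$, so
$$\mathrm{HC}_n\big(\Phi(A\times\{z\})\big)\le\mathrm{HC}_n(A)/d'^{\,n}<1.$$
This contradicts Proposition 4.2, applied to the projection $A\times L\to L$. The statement on linked submanifolds follows by taking rational coefficients. $\square$

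## 5. Proof of the technical lemmas

### Proof of Lemma 3.1

Add to $f$ a term with center $0$, variance $v_i=1$ and small weight. This increases $f$ and changes $\log m(f)$ arbitrarily little. We may therefore assume that $f$ contains such a term and, after dividing by the mass, that $m(f)=1$.

Put $G(x,s)=\log f(x,s-1)$ for $s\ge1$. Fix $\theta\in(0,1)$ and $S>1$, to be chosen below. For $\gamma\in H^1([1,S],\mathbb R^N)$, define
$$J(\gamma)=\frac{\theta|\gamma(S)|^2}{2S}-\int_1^S\Big(|\gamma'|^2+\frac{G(\gamma,s)}{2s}\Big)ds,\qquad U(x)=\sup_{\gamma(1)=x}J(\gamma).$$
A mollification of $U$ will be the required function.

*Step 1: maximizers.* The added term gives $-G(y,s)\le|y|^2/(2s)+C_0$ for $s\in[1,S]$. Integration by parts gives
$$\int_1^S\Big|\gamma'-\frac\gamma{2s}\Big|^2=\int_1^S\Big(|\gamma'|^2-\frac{|\gamma|^2}{4s^2}\Big)-\frac{|\gamma(S)|^2}{2S}+\frac{|\gamma(1)|^2}2.$$
Hence
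$$J(\gamma)\le\frac{|\gamma(1)|^2}2+C_1-\int_1^Ss\,\big|(\gamma/\sqrt s)'\big|^2ds,$$
where $C_0$ and $C_1$ depend only on $f$ and $S$. Since $J$ is weakly upper semicontinuous, the supremum is attained. Comparison with constant paths shows that the maximizers remain bounded when $x$ remains bounded.

A maximizer $\gamma$ is smooth, and $p=2\gamma'$ satisfies
$$p'=\frac{\nabla G(\gamma,s)}{2s},\qquad p(S)=\frac{\theta\,\gamma(S)}S.\tag{5}$$

*Step 2: second variation.* Let $\gamma$ be a maximizer starting at $x$, and put
$$j(y)=J\big(\gamma+\sqrt s\,(y-x)\big).$$
Then $j$ is smooth, $j\le U$ and $j(x)=U(x)$. By (5),
$$\nabla j(x)=\sqrt S\,p(S)-\int_1^S(\sqrt s\,p)'\,ds=p(1).$$
Moreover
$$D^2j(x)=\Big(\theta-\tfrac12\log S\Big)I-\tfrac12\int_1^SD^2G(\gamma,s)\,ds.$$
Along $\gamma$ we have $\frac d{ds}G=\partial_sG+\frac12\langle\nabla G,p\rangle$. By (5), we also have $(s|p|^2)'=|p|^2+\langle\nabla G,p\rangle$. Lemma 2.1 therefore yields
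$$-\tfrac12\mathrm{tr}_PD^2G\ \ge\ \tfrac12|\nabla G|^2-\partial_sG\ =\ \tfrac12|\nabla G+p|^2-\frac d{ds}\Big(G+\frac s2|p|^2\Big).$$
Drop the square and integrate. Using the terminal condition in (5), we obtain
$$\mathrm{tr}_PD^2j(x)\ge\tfrac12|\nabla j(x)|^2+G(x,1)+\theta n-E_S,\tag{6}$$
where
$$E_S=\sup_y\Big(G(y,S)+\frac n2\log S+\frac{\theta^2|y|^2}{2S}\Big).$$

*Step 3: the error term.* Put $S_i=v_i+S-1$. For $S$ large we have $1/S_i\ge\theta/S$ for all $i$. Since $\sum w_i=1$, the function $G(y,S)$ is at most the largest of the numbers $-\frac n2\log S_i-|y-c_i|^2/(2S_i)$. Also,
$$\theta|y|^2-|y-c_i|^2\le\frac{\theta|c_i|^2}{1-\theta}.$$
Thus
$$E_S\le\max_i\Big(\frac n2\log\frac S{S_i}+\frac{\theta^2|c_i|^2}{2S(1-\theta)}\Big),$$
and the right side tends to $0$ as $S\to\infty$. Choose first $\theta$ and then $S$ so that $\theta n-E_S\ge n-\epsilon/2$.

*Step 4: smoothing.* On any ball, $U$ is the supremum of the functions $j$ based at points of that ball. By Step 1, their Hessians are uniformly bounded there. So $U$ is locally semiconvex.

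By Alexandrov's theorem, $U$ is twice differentiable almost everywhere. At such a point, $\nabla U=\nabla j$ and $D^2U\ge D^2j$. The singular part of the distributional Hessian of $U$ is nonnegative. Hence (6) gives, for each fixed $P$,
$$\mathrm{tr}_PD^2U\ge\tfrac12|\nabla U|^2+\log f(\cdot,0)+n-\epsilon/2$$
in the sense of distributions.

Convolve with a mollifier. Jensen's inequality handles the term $|\nabla U|^2$, and the mollifications of $\log f(\cdot,0)$ converge uniformly on $K$. A sufficiently fine mollification of $U$ therefore has the required property for all $P$. $\square$

### Proof of Lemma 3.3

Fix a point of $M$ and write $\Psi=\sum\psi_i=e^\ell$. We claim that, whenever $0\le p_i\le\theta_i$ and $\sum p_i\le1$,
$$\sum_{\rho_i>1}p_i\rho_i^2\le8\ell.\tag{7}$$
For $\rho_i>1$ we have $\rho_i^2\le1+2\log(1/\psi_i)$. Hence $p_i\rho_i^2\le\psi_i\,\zeta(\psi_i)$, where $\zeta(s)=s\big(1+2\log(1/s)\big)$. The function $\zeta$ is at most $2$ on $(0,1]$ and is increasing on $(0,\frac12]$.

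Suppose first that $\Psi\le2$. Since the point lies in one of the balls, $\sum_{\rho_i>1}\psi_i\le\Psi-1$. The sum in (7) is then at most $2(\Psi-1)\le4\ell$.

Suppose next that $\Psi>2$. The indices with $\psi_i\ge1/\Psi$ contribute at most $1+2\ell$. The others contribute at most $\Psi\zeta(1/\Psi)=1+2\ell$. As $\ell>\log2$, this proves (7).

Now let $z_i=x-c_i$, and define $Y_{k+1}=0$ and $Y_i=\theta_iz_i+(1-\theta_i)Y_{i+1}$. Then $Y=Y_1$. Each $Y_i$ has the form $\sum_{j\ge i}p_jz_j$ with coefficients as in (7). By the Cauchy–Schwarz inequality and the ordering of the radii,
$$|Y|^2\le\sum_i\pi_ir_i^2\rho_i^2\le\sum_i\pi_ir_i^2+8r_1^2\ell,\qquad|Y_{i+1}|\le r_i\sqrt{1+8\ell}.$$

Differentiating the recursion and using $\sum\pi_i=1$, we get almost everywhere
$$\mathrm{div}_MY=n+\sum_i\Big(\prod_{j<i}(1-\theta_j)\Big)\big\langle\nabla^M\theta_i,\ z_i-Y_{i+1}\big\rangle.$$
Here $\nabla^M\theta_i=0$ almost everywhere on $\{\rho_i\le1\}$, and $|\nabla^M\theta_i|\le2n\theta_i\rho_i/r_i$ elsewhere. For $\rho_i>1$ we have $\rho_i\sqrt{1+8\ell}\le\rho_i^2+4\ell$. By (7),
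$$|\mathrm{div}_MY-n|\le2n\sum_{\rho_i>1}\pi_i\big(2\rho_i^2+4\ell\big)\le40\,n\,\ell.\qquad\square$$

### Proof of Lemma 4.1

Let $0<\delta<\min v_i$, and let $\lambda\in(0,1)$ be a regular value of $f$. On $\{t\ge-\delta\}$, the function $f$ tends to $0$ at infinity. Hence $W(f)$ and
$$D=\{(x,t)\mid t\ge-\delta,\ f(x,t)\ge\lambda\}$$
are compact. The sets $D$ decrease to $W(f)$ as $\delta\to0$ and $\lambda\to1$. By continuity of Čech cohomology, every class on $W(f)$ extends to some $D$. It is therefore enough to find a set $K$ with $W(f)\subset K\subset D$ that has the homotopy type of a complex of dimension at most $n-1$.

Let $h(x,t)=t+\langle a,x\rangle$, with $a$ so small that $|\langle a,x\rangle|<\delta/4$ on $D$. By Sard's theorem we can choose $a$ so that $h$ is a Morse function on the hypersurface $\Sigma=\{f=\lambda\}$. Let $-\beta\in(-\delta/2,-\delta/4)$ be a regular value of $h|_\Sigma$, and set $K=D\cap\{h\ge-\beta\}$. Then $K$ contains $W(f)$ and does not meet $\{t=-\delta\}$. It is thus a compact superlevel set of $h$ on the manifold with boundary $D\cap\{t>-\delta\}$.

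The function $h$ has no interior critical points. By Morse theory on manifolds with boundary (see [GM]), $K$ has the homotopy type of a complex with one cell for each critical point of $h|_\Sigma$ in $K$ at which the gradient of $h$ points outward. At such a point, $df=-\tau\,dh$ with $\tau>0$. The dimension of the cell is the number of positive eigenvalues of
$$\mathrm{Hess}(h|_\Sigma)=\tau^{-1}\,\mathrm{Hess}f\big|_{T\Sigma}.$$

Suppose that this number were at least $n$ at such points, for a sequence $a\to0$. A subsequence of these points converges to a point of $\Sigma\cap D$. Since $\lambda$ is a regular value, the limit satisfies $\nabla f=0$ and $\partial_tf<0$. Its tangent space to $\Sigma$ is $\mathbb R^N\times\{0\}$, and $D^2f$ is nonnegative there on some $n$-plane $P$. But at this point (3) reads
$$\mathrm{tr}_PD^2f\le2\partial_tf<0,$$
a contradiction. Hence, for small $a$, all cells have dimension at most $n-1$. $\square$
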